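\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\sE}{\mathsf E}
\newcommand{\cloc}{c_{\mathrm{loc}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The stability constant of the reverse Sobolev inequality]{The stability constant of the reverse Sobolev inequality: attainment, explicit bounds and sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $c_{BE}$ in K\"onig's stability inequality for the reverse Sobolev inequality on $\Sph^n$ when $\sigma=s-\frac n2\in(0,1)$. We prove that it is attained in every dimension, including $n=1$. We give explicit lower bounds: $c_{BE}\ge\frac14$ always, and $c_{BE}>2^{\sigma-1}$ if $n\ge3$. Finally, we show that $1-c_{BE}\sim 2(1-\sigma)\frac{\log n}{n}$ as $n\to\infty$.
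\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge1$ and $s>\frac n2$, and put $\sigma=s-\frac n2$ and $p=\frac{2n}{n-2s}=-\frac n\sigma$. All spheres carry their uniform probability measure, and $\|u\|_r=(\int|u|^r)^{1/r}$ for $r\neq0$.

\subsection{The reverse Sobolev inequality}

Let $P_\ell$ be the projection onto the space $E_\ell$ of spherical harmonics of degree $\ell$, and let
\[
a_{2s}[u]=\sum_{\ell\ge0}\alpha_{2s}(\ell)\|P_\ell u\|_2^2,\qquad \alpha_{2s}(\ell)=\frac{\Gamma(\ell+n+\sigma)}{\Gamma(\ell-\sigma)}.
\]
For $\sigma\in(0,1)\cup(1,2)$, Frank, K\"onig and Tang \cite{FKT} proved that
\[
a_{2s}[u]\ge\alpha_{2s}(0)\|u\|_p^2\qquad\text{for }0<u\in H^s(\Sph^n).
\]
Equality holds exactly on $\mathcal M=\{cv_\zeta: c>0,\ \zeta\in\R^{n+1},\ |\zeta|<1\}$, where
\[
v_\zeta(\omega)=(1-|\zeta|^2)^{-\sigma/2}(1-\zeta\cdot\omega)^\sigma .
\]

\subsection{The stability of the reverse Sobolev inequality}

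The form $a_{2s}$ is indefinite. To obtain an analogue of the Bianchi--Egnell inequality \cite{BE}, K\"onig \cite{K} therefore introduced
\[
\sd(u)=\inf\{a_{2s}[u-h]: h\in\mathcal M,\ u-h\in(T_h\mathcal M)^\perp\},
\]
with orthogonality taken in $a_{2s}$, and
\[
\mathcal E(u)=\frac{a_{2s}[u]-\alpha_{2s}(0)\|u\|_p^2}{\sd(u)},\qquad c_{BE}=\inf_{0<u\in H^s\setminus\mathcal M}\mathcal E(u).
\]
(Our normalization of the measure does not change $\mathcal E$.) For $\sigma\in(1,2)$ he showed, using an inequality of Gong, Yang and Zhang \cite{GYZ}, that $c_{BE}=1$ and that there is no minimizer. For $\sigma\in(0,1)$ he proved
\[
0<c_{BE}\le\cloc:=\frac{4s}{n+2s+2}=1-\frac{1-\sigma}{n+\sigma+1},
\]
the upper bound being strict if $n\ge2$. His lower bound comes from compactness and is not explicit. He left the existence of a minimizer open, because a minimizing sequence might develop a zero and the behavior of $\sd$ under weak convergence was unclear. We know of no later progress in this range, which is the subject of this paper.

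\subsection{Main results}

\begin{theorem}\label{thm:exist}
Let $n\ge1$ and $\sigma\in(0,1)$. Then $c_{BE}<\cloc$, and $c_{BE}$ is attained. Up to conformal transformations and positive factors, every minimizing sequence has a subsequence converging in $H^s$ to a strictly positive minimizer.
\end{theorem}

With \cite{K}, this shows that a minimizer exists if and only if $\sigma\in(0,1)$. The case $n=1$ contrasts with the classical range $s<\frac n2$. There, strict inequality and attainment hold for $n\ge2$ \cite{K1,K2}, but both are conjectured to fail for $n=1$ \cite{K3}. Peteranderl, Wei and Wu \cite{PWW} recently proved that conjecture for $s$ slightly below $\frac12$.

\begin{theorem}\label{thm:explicit}
Let $\sigma\in(0,1)$. Then $c_{BE}\ge\max\{\frac14,\sigma\cloc\}$ for every $n\ge1$. If $n\ge3$, then
\[
c_{BE}\ge\theta_*:=\frac{\Gamma(\frac n2)\,\Gamma(n+\sigma)}{2\,\Gamma(n)\,\Gamma(\frac n2+\sigma)}>2^{\sigma-1}.
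\]
\end{theorem}

\begin{theorem}\label{thm:asymp}
Fix $\sigma\in(0,1)$ and let $s=\frac n2+\sigma$. Then
\[
c_{BE}=1-\big(2(1-\sigma)+o(1)\big)\frac{\log n}{n}\qquad\text{as }n\to\infty.
\]
\end{theorem}

Thus $c_{BE}\to1$, whereas the classical constant for $s=1$ is of order $1/n$ \cite{DEFFL}. Moreover, $1-c_{BE}$ exceeds the local prediction $1-\cloc$ by a factor asymptotic to $2\log n$. The logarithm is produced by functions that are almost equally close to a whole sphere of optimizers.

We do not determine $c_{BE}$ for fixed $n$, and we leave open whether $c_{BE}\ge\theta_*$ holds for $n=1,2$.

\subsection{Notation}

From now on $\sigma\in(0,1)$, $\sigma'=1-\sigma$ and $\beta=-p=n/\sigma$. We divide both $a_{2s}$ and $\sd$ by $|\alpha_{2s}(0)|$. The form becomes
\[
\sa[u]=\sum_\ell\lambda_\ell\|P_\ell u\|_2^2,\qquad\lambda_\ell=-\frac{(n+\sigma)_\ell}{(-\sigma)_\ell},
\]
where $(\cdot)_\ell$ is the rising factorial. So $\lambda_0=-1$, $\beta+1=\lambda_1<\lambda_2<\cdots$ and $\cloc=1-\lambda_1/\lambda_2$. We write $\bar u=\int u$ and $E_{\ge2}=(E_0\oplus E_1)^\perp$. For tensors, $|\cdot|$ is the Hilbert--Schmidt norm and $T(x^j)=T(x,\dots,x)$. The symbols $\nabla,\nabla^2$ denote Euclidean derivatives. Constants $C$ depend only on $\sigma$, and constants $C_\eps$ only on $\sigma$ and $\eps$.

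\section{The distance $\sd(u)$}

\subsection{Preliminaries}

\textit{Conformal invariance.} A Lorentz transformation $L$ of $\R^{1,n+1}$ preserving the time orientation defines maps $\tau,\Phi$ on the closed unit ball by
\[
L(1,x)=\tau(x)(1,\Phi(x)).
\]
On the open ball, $\Phi$ is an isometry of the Klein model of hyperbolic space. On $\Sph^n$, it is a M\"obius map with Jacobian $\tau^{-n}$, and all M\"obius maps arise in this way. The action $u_L=\tau^\sigma u\circ\Phi$ preserves $\|u\|_p$ and, by \cite[Lemma 3]{FKT}, $\sa[u]$. If $\Phi(0)=\zeta$, then $(v_\zeta)_L=1$. On measures and densities we use the dual action, defined by $\int f_L\,d\nu^L=\int f\,d\nu$.

\textit{The inverse operator.} By the Funk--Hecke formula, for $t>0$,
\begin{equation}\label{FH}
\text{the kernel }\ \frac{(1-x\cdot y)^t}{\int(1-\omega_1)^t}\ \text{ acts on $E_\ell$ as }\ \frac{(-t)_\ell}{(n+t)_\ell}.
\end{equation}
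Write $(1-z)^\sigma=1-\sum_{j\ge1}b_jz^j$. Then $0<b_j\le\min\{1/j,Cj^{-1-\sigma}\}$, $\sum b_j=1$ and $b_2=\sigma\sigma'/2$. Put
\[
\gamma=\Big(\int(1-\omega_1)^\sigma\Big)^{-1}=2^{\sigma'}\theta_*,\qquad \mathcal K\nu(x)=\gamma\int(1-x\cdot y)^\sigma d\nu(y)\quad(|x|\le1).
\]
The series shows that $\gamma$ decreases in $n$ and that $1<\gamma\le1+\frac1n$. Lorentz invariance gives $\mathcal K\nu^L=\tau^\sigma(\mathcal K\nu)\circ\Phi$.

\subsection{A formula for $\sd(u)$}

The next lemma is the counterpart of a familiar formula for the classical distance; see, e.g., \cite{DEFFL}.

\begin{lemma}\label{lem:d}
For $0<u\in H^s$, the minimum $m(u)=\min_L\int u_L$ exists, and $\sd(u)=\sa[u]+m(u)^2$. Hence, if $u\notin\mathcal M$,
\begin{equation}\label{quot}
1-\mathcal E(u)=\frac{m(u)^2-\|u\|_p^2}{\sa[u]+m(u)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_u(\zeta)=-\sa[u,v_\zeta]$. If $\Phi(0)=\zeta$, then $U_u(\zeta)=\int u_L\ge(\min u)\int v_\zeta$. So $U_u$ is positive and tends to $\infty$ as $|\zeta|\to1$. Since $\sa[v_\zeta]=-1$ for all $\zeta$, the function $u-cv_\zeta$ is orthogonal to $T_{cv_\zeta}\mathcal M$ exactly when $c=U_u(\zeta)$ and $\nabla U_u(\zeta)=0$. In that case $\sa[u-cv_\zeta]=\sa[u]+U_u(\zeta)^2$. The smallest critical value of $U_u$ is its minimum.
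\end{proof}

The functional $m$ is monotone and homogeneous of degree one. It is therefore continuous under uniform convergence to a positive function.

We call $u>0$ \emph{normalized} if $\bar u=m(u)=1$. This can always be arranged by symmetries. Then $\nabla U_u(0)=0$, so $u=1+\rho$ with $\rho\in E_{\ge2}$ and $\sd(u)=\sa[\rho]$.

Conversely, $1+\rho$ is normalized whenever $\rho\in E_{\ge2}$ is small in $H^s$. Indeed, $U_1(\zeta)=\int v_\zeta>\|v_\zeta\|_p=1$ for $\zeta\ne0$, and $\nabla^2U_1(0)>0$. On the other hand, $|U_\rho|\le\|\rho\|_\infty U_1$ everywhere and $U_\rho(\zeta)=O(\|\rho\|_\infty|\zeta|^2)$ near $0$.

\subsection{Extension to the ball}

For smooth $u$ let $g=-\sum\lambda_\ell P_\ell u$ and $\tilde u=\mathcal Kg$. By \eqref{FH}, $\tilde u=u$ on $\Sph^n$. We have
\[
\tilde u(x)=\sum_{j\ge0}T_j(x^j),\qquad T_0=\gamma\bar u,\qquad T_j=-\gamma b_j\int y^{\otimes j}g(y)\,dy\quad(j\ge1).
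\]
Expanding the kernel in $\sa[u]=-\int g\,\mathcal Kg$ gives the first of the identities
\begin{equation}\label{fock}
\sum_{j\ge1}\frac{|T_j|^2}{b_j}=\gamma\,\sa[u]+T_0^2,\qquad\tr T_2=-b_2T_0 .
\end{equation}
The second holds because $|y|=1$. Furthermore,
\begin{equation}\label{W}
W(x):=(1-|x|^2)^{-\sigma/2}\tilde u(x)=\gamma U_u(x),\qquad\text{so}\qquad\min W=\gamma\,m(u).
\end{equation}
Passing from $u$ to $u_L$ replaces $\tilde u$ by $\tau^\sigma\tilde u\circ\Phi$ and $W$ by $W\circ\Phi$.

\begin{lemma}\label{lem:pos}
Every normalized $u\in H^s$ satisfies $u\ge e^{-C(1+\sd(u))}$.
\end{lemma}

\begin{proof}
For smooth $u>0$ and $\omega\in\Sph^n$, apply Lemma \ref{lem:hardy} to $h(r)=\tilde u(r\omega)/(\gamma m(u))$, using \eqref{fock} and \eqref{W}. This gives $u\ge\bar u\,e^{-C(1+\delta)}$ with $\delta=(\gamma^{-1}\sa[u]+\bar u^2)/m(u)^2$. The bound extends to $0<u\in H^s$ by density. For normalized $u$ we have $\delta\le\sd(u)+1$.
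\end{proof}

\section{Existence of a stability minimizer}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textit{Step 1: The strict inequality.} By \eqref{quot}, it suffices to find a small $\rho\in E_{\ge2}$ with
\[
R:=\lambda_1^{-1}\big(1-\|1+\rho\|_p^2\big)-\lambda_2^{-1}\sa[\rho]>0.
\]
With $M_j=\int\rho^j$, Taylor's formula gives
\[
\frac{1-\|1+\rho\|_p^2}{\lambda_1}=M_2+(\beta+2)\Big(-\frac{M_3}3+\frac{\beta+3}{12}M_4-\frac{\beta+1}4M_2^2\Big)+O(\|\rho\|_\infty^5).
\]
For $n\ge2$ we follow \cite{K1,K}. The function $\rho=-\eps(\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1)$ lies in $E_2$ and has $M_3<0$, so $R>0$ for small $\eps>0$.

For $n=1$ take $\rho=\eps\cos2\varphi+b\eps^2\cos4\varphi$. Up to $O(\eps^5)$, we have $M_2=\frac12\eps^2+\frac12b^2\eps^4$, $M_3=\frac34b\eps^4$ and $M_4=\frac38\eps^4$. Thus
\[
\frac R{\eps^4}=-\frac A2b^2-\frac{\beta+2}4b-\frac{(\beta+2)(\beta-1)}{32}+O(\eps),
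\]
where $A=\frac{\lambda_4}{\lambda_2}-1=\frac{6(1+2\sigma)}{(2-\sigma)(3-\sigma)}$ and $\beta=\frac1\sigma$. For $b=-\frac{\beta+2}{4A}$ the main term is
\[
\frac{\beta+2}{32}\Big(\frac{\beta+2}{A}-\beta+1\Big)=\frac{\beta+2}{32}\cdot\frac{1+\sigma}{6}>0 .
\]

\textit{Step 2: Compactness.} Let $u_k=1+\rho_k$ be a normalized minimizing sequence, so that
\begin{equation}\label{minseq}
\frac{1-\|u_k\|_p^2}{\sa[\rho_k]}\to1-c_{BE}>\frac{\lambda_1}{\lambda_2}.
\end{equation}
Then $\sa[\rho_k]$ is bounded. Along a subsequence, $\rho_k\to\rho\in E_{\ge2}$ weakly in $H^s$ and uniformly. By Lemma \ref{lem:pos}, $u=1+\rho$ is strictly positive. Therefore $m(u)=1$ and $\|u_k\|_p\to\|u\|_p$.

If $\rho=0$, then
\[
1-\|u_k\|_p^2=(\lambda_1+o(1))\|\rho_k\|_2^2\le(\lambda_1/\lambda_2+o(1))\,\sa[\rho_k],
\]
contrary to \eqref{minseq}. So $\sd(u)=\sa[\rho]>0$, and
\[
(1-c_{BE})\lim_k\sa[\rho_k]=1-\|u\|_p^2\le(1-c_{BE})\,\sa[\rho].
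\]
By weak lower semicontinuity, equality holds. Hence $u$ is a minimizer and $\sa[\rho_k]\to\sa[\rho]$, which gives strong convergence.
\end{proof}

\section{Explicit lower bounds}

Let $q=\frac n{n+\sigma}$ and $I[\nu]=\int\mathcal K\nu\,d\nu$. Both $I[g]$ and $\|g\|_q$ are invariant under $g\mapsto g^L$. Call $\nu$ \emph{balanced} if $\int x\,d\nu=0$. The function $H_\nu(\zeta)=\int v_\zeta\,d\nu$ satisfies $H_{\nu^L}=H_\nu\circ\Phi$. So if $\Phi(0)$ is a critical point of $H_\nu$, then $\nu^L$ is balanced and has mass $H_\nu(\Phi(0))$.

Put $\theta_0=\theta_*$ for $n\ge3$ and $\theta_0=\max\{\frac14,\sigma\cloc\}$ for $n\le2$. Note that $\max\{\frac14,\sigma\}<2^{\sigma-1}<\theta_*<1$. We use the following improvement of the reverse HLS inequality $I[g]\ge\|g\|_q^2$ of Dou and Zhu \cite{DZ}.

\begin{proposition}\label{prop:HLS}
Every balanced $0\le g\in L^1(\Sph^n)$ satisfies
\[
I[g]\ge\theta_0\,\bar g^2+(1-\theta_0)\|g\|_q^2.
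\]
\end{proposition}

For $n\ge3$ the value of $\theta_0$ is optimal, as concentration at two antipodal points shows. The formal limit $\sigma\to0$ is then the dual form of the generalized Chang--Yang conjecture, proved by Gui, Li, Wei and Ye \cite{GLWY}. As in their work and in \cite{WYY}, the main point is the rigidity of stable critical points, obtained from second moment estimates. The test functions are those of Frank and Lieb \cite{FL}. For the use of duality in stability problems, see \cite{Ca}.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\|u\|_p=1$ and $g=u^{p-1}$, so that $\int ug=\|g\|_q=1$. Since $H_g$ has a minimum, we may assume that $g$ is balanced. By \eqref{FH} and Proposition \ref{prop:HLS},
\[
\sum_{\ell\ge1}\lambda_\ell^{-1}\|P_\ell g\|_2^2=\bar g^2-I[g]\le(1-\theta_0)(\bar g^2-1).
\]
Put $A=(1-\theta_0)(\sa[u]+\bar u^2)$. Two applications of Cauchy--Schwarz give
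\[
\bar u\,\bar g\le1+\sqrt{A(\bar g^2-1)}\le\bar g\sqrt{1+A}.
\]
Thus $\bar u^2\le1+A$. Equivalently, $\sa[u]+1\ge\theta_0(\sa[u]+\bar u^2)$, and the right side is at least $\theta_0\,\sd(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HLS}]
Fix $0<\theta<\theta_0$. Let $\kappa$ be the infimum of $(I[\nu]-\theta)/\|\nu_{ac}\|_q^2$ over balanced probability measures, where $\nu_{ac}$ is the density of the absolutely continuous part. It suffices to show that $\kappa=1-\theta$.

\textit{Step 1: A minimizer.} Since $(1-x\cdot y)^\sigma\ge2^{-\sigma'}(1-x\cdot y)$, we have $I[\nu]\ge\theta_*$. Also $\|\nu_{ac}\|_q\le1$, so $\kappa>0$. Under weak convergence $I$ is continuous, and $\int\nu_{ac}^q$ is upper semicontinuous because its integrand is concave and sublinear. So there is a minimizer $\nu$. Put $g=\nu_{ac}$ and $S=\int x\otimes x\,d\nu$.

We have $v_\zeta(x)=1-\sigma\zeta\cdot x+\frac\sigma2(|\zeta|^2-\sigma'(\zeta\cdot x)^2)+O(|\zeta|^3)$ and $1-\sigma'S>0$. Let $\nu'\ge0$ tend weakly to $\nu$, with mass $|\nu'|$ and $b=\int x\,d\nu'$. By the implicit function theorem, $H_{\nu'}$ has a critical value $|\nu'|-\frac\sigma2b\cdot(1-\sigma'S)^{-1}b+o(|b|^2)$. By conformal invariance,
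\begin{equation}\label{var}
I[\nu']-\theta|\nu'|^2+\theta\sigma\,b\cdot(1-\sigma'S)^{-1}b+o(|b|^2)\ge\kappa\|\nu'_{ac}\|_q^2,
\end{equation}
with equality at $\nu'=\nu$.

Adding the density $\eps1_{\{g=0\}}$ shows that $g>0$ almost everywhere, since $q<1$. Taking $\nu'=(1+\eps\varphi)\nu$ with bounded Borel $\varphi$ gives
\[
\mu:=(\mathcal K\nu-\theta)\,\nu=\kappa\|g\|_q^{2-q}g^q\,d\omega .
\]
Hence the $\sigma$-H\"older function $w=\mathcal K\nu-\theta$ is a positive multiple of $g^{q-1}$ almost everywhere on $\Sph^n$, and $w^{-n/\sigma}$ is integrable. So $w$ has no zero. It follows that $\nu=g\,d\omega$ with $g$ positive and continuous.

Choose coordinates in which $S$ is diagonal, with entries $1>t=t_1\ge\dots\ge t_{n+1}$. Put $d_i=t_i-\frac1{n+1}$, so that $\sum d_i=0$.

\textit{Step 2: The second variation.} Insert $\nu'=(1+\eps x_i)\nu$ in \eqref{var}. The coefficient of $\eps^2$ on the right is at least $-(1-q)\int x_i^2\,d\mu$. Summing over $i$ gives
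\begin{equation}\label{second0}
-\sum_iI[x_ig]-(1-q)I[g]\le\theta\sigma\Big(\sum_i\frac{t_i^2}{1-\sigma't_i}-\frac1{n+\sigma}\Big).
\end{equation}
The bracket on the right equals $\frac{(n+1)^2}{(n+\sigma)^2}\sum_i\frac{d_i^2}{1-\sigma't_i}$. The form on the left has kernel $\gamma(1-x\cdot y)^{\sigma+1}-(2-q)\gamma(1-x\cdot y)^\sigma$. By \eqref{FH}, its eigenvalues are
\[
\frac{n+2\sigma}{n+\sigma}\left(\frac{(-\sigma-1)_\ell}{(n+\sigma+1)_\ell}-\frac{(-\sigma)_\ell}{(n+\sigma)_\ell}\right).
\]
The last bracket vanishes for $\ell=0$, is positive for $\ell\ge2$, and equals $2\sigma(n+1)/(n+\sigma)_3$ for $\ell=2$. Moreover $P_1g=0$ and $\|P_2g\|_2^2=\frac{(n+1)(n+3)}2\sum d_i^2$. So \eqref{second0} becomes
\begin{equation}\label{second}
\Lambda\sum_id_i^2+\sum_{\ell\ge3}c_\ell\|P_\ell g\|_2^2\le\theta\sum_i\frac{d_i^2}{1-\sigma't_i},
\end{equation}
where $c_\ell>0$ and
\[
\Lambda=\frac{(n+2\sigma)(n+3)}{(n+\sigma+1)(n+\sigma+2)}=1-\frac{(1-\sigma)(2-\sigma)}{(n+\sigma+1)(n+\sigma+2)}\ge\cloc.
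\]
If all $d_i$ vanish, then $g=1$ and $\kappa=1-\theta$. We assume otherwise and derive a contradiction.

\textit{Step 3: A Pohozaev identity.} Push $\nu$ forward by the flow of $x_1(e_1-x_1x)$. This field has divergence $1-(n+1)x_1^2$. Along its flow, $1-x\cdot y$ has derivative $(x_1-y_1)^2-(x_1^2+y_1^2)(1-x\cdot y)$. The first variation of \eqref{var} therefore reads
\[
\frac\gamma2\iint\frac{(x_1-y_1)^2}{(1-x\cdot y)^{\sigma'}}\,d\nu\,d\nu=\theta t+\frac1n\int(1-x_1^2)\,d\mu .
\]
The measure $(x_1-y_1)^2d\nu\,d\nu$ has mass $2t$, and the mean of $1-x\cdot y$ under it is $1+t$. We bound the left side from below by Jensen's inequality. The same inequality gives $\mathcal K\nu\le\gamma$, so $\mu\le(\gamma-\theta)\nu$. With $\vartheta=\theta/\gamma<2^{-\sigma'}$ we obtain
\begin{equation}\label{poho}
t(1+t)^{-\sigma'}\le\vartheta t+\frac{1-\vartheta}n(1-t).
\end{equation}
Using the concavity of $z^{\sigma'}$ on $[1,2]$, we deduce
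\[
\frac{1-t}{nt}\ge\frac{(1+t)^{-\sigma'}-\vartheta}{1-\vartheta}\ge\frac{(2/(1+t))^{\sigma'}-1}{2^{\sigma'}-1}\ge\frac{1-t}{1+t}.
\]
Hence $(n-1)t\le1$.

\textit{Step 4: Conclusion.} Let $n\ge4$. Then $t\le\frac13$, and $\theta_*$ is at most its value $\frac{(2+\sigma)(3+\sigma)}{12}$ for $n=4$. So \eqref{second} gives $\Lambda\le\frac{3\theta}{2+\sigma}<1-\frac{\sigma'}4<\cloc$, a contradiction.

Let $n=3$. Then $0<d_1\le\frac14$ and $\sum d_i^2\ge\frac43d_1^2$. Put $f(z)=z^2/(1-\frac{\sigma'}4-\sigma'z)$. Let $Q$ be the quadratic polynomial interpolating $f$ at $d_1$ and, doubly, at $-d_1/3$. As $f'''>0$, we have $f\le Q$ for $z\le d_1$, and in particular $Q(0)\ge0$. Thus
\[
\frac{\sum f(d_i)}{\sum d_i^2}\le\frac{4Q(0)}{\frac43d_1^2}+\frac{Q''}2=\frac{f(d_1)+3f(-d_1/3)}{\frac43d_1^2}\le\frac{3(3+\sigma)}{(1+\sigma)(5+\sigma)}.
\]
The last step holds because the preceding quotient increases with $d_1$. Now \eqref{second} and $\theta<\theta_*$ give
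\[
1<\frac{\Gamma(\frac32)\,\Gamma(5+\sigma)}{16(1+\sigma)\,\Gamma(\frac52+\sigma)}.
\]
The right side equals $1$ at $\sigma=0$ and at $\sigma=1$. Since $(\log\Gamma)''(z)=\sum_{j\ge0}(z+j)^{-2}$, its logarithm has second derivative at least $(1+\sigma)^{-2}-3(\frac52+\sigma)^{-2}>0$. This is a contradiction.

Let $n\le2$. By \eqref{second}, $\theta\ge\sigma\Lambda\ge\sigma\cloc$, so we must have $\theta<\frac14$. For $n=1$, \eqref{second} gives $\frac23\le\Lambda<\frac1{8t(1-t)}$. For $n=2$, it gives $\frac56\le\Lambda<\frac1{4(1-t)}$. In both cases $t>\frac7{10}$. Then \eqref{poho} yields the contradiction
\[
\frac7{17}<\frac t{1+t}\le\frac t4+\frac{3(1-t)}{4n}\le\frac34-\frac t2<\frac25.\qedhere
\]
\end{proof}

\section{The stability constant in high dimensions}

In this section $\eps>0$ is small depending on $\sigma$, and $n$ is large depending on $\sigma$ and $\eps$. The unit ball $B_V$ of an $i$-dimensional space $V$ carries the hyperbolic volume $d\vol=(1-|x|^2)^{-(i+1)/2}dx$. For $1\le i\le r$, the uniform measure of $\Sph^r$ projects onto $\R^i$ as
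\begin{equation}\label{marg}
c_{i,r}(1-|x|^2)^{r/2}d\vol,\qquad c_{i,r}=\frac{\Gamma(\frac{r+1}2)}{\pi^{i/2}\,\Gamma(\frac{r-i+1}2)}\le r^{i/2}.
\end{equation}
The main estimate is the following.

\begin{proposition}\label{prop:Z}
Let $u$ be smooth and normalized, with $D=\sd(u)\le n/\sqrt{\log n}$. Put $Z=\int u^{-\beta}$.
\begin{enumerate}[(i)]
\item There is $D_0=D_0(\sigma)>0$ such that $\log Z\le CD$ if $D\le D_0$.
\item $\log Z\le\frac{\sigma'}\sigma(1+C\sqrt\eps)(D+C\eps)\log n+C_\eps(D+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By density and symmetry, $c_{BE}$ is the infimum of $\mathcal E$ over smooth normalized $u\ne1$. For these, \eqref{quot} gives
\[
1-\mathcal E(u)=\frac{1-Z^{-2\sigma/n}}D\le\min\Big\{\frac1D,\frac{2\sigma\log Z}{nD}\Big\}.
\]
Use the first bound if $D>n/\sqrt{\log n}$, part (i) if $D\le D_0$, and part (ii) otherwise. Letting $n\to\infty$ and then $\eps\to0$, we get $\limsup\frac n{\log n}(1-c_{BE})\le2\sigma'$.

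For the converse, fix $k\ge2$ and a small $t>0$. Implied constants may now depend on both. Let $A-Br$ be the tangent to the concave function $(1-r)^{\sigma/2}$ at $r=t$. With $\pi$ the projection onto $\R^k$, put
\[
u(\omega)=A-B|\pi\omega|^2=\bar u+\rho>0,\qquad\rho\in E_2 .
\]
Then $\tilde u=\mathcal K(\bar u-\lambda_2\rho)$, and for unit vectors $e$ the Funk--Hecke formula gives
\[
T_j(e^j)=-\gamma b_j\int y_1^j\Big(\bar u-\lambda_2\rho(e)\frac{(n+1)y_1^2-1}n\Big)dy .
\]
Here $\lambda_2=\frac{n^2}{\sigma\sigma'}(1+O(\frac1n))$. So $T_j(e^j)$ vanishes for odd $j$, equals $-B|\pi e|^2+O(1/n)$ for $j=2$, and is $O(b_j/n)$ for $j\ge4$. Thus $\tilde u(x)=(A-B|\pi x|^2)(1+O(1/n))$ uniformly on the ball. By \eqref{W}, $m(u)=1+O(1/n)$. Since $n^2\|\rho\|_2^2\to2kB^2$,
\[
\sd(u)\to1-A^2+\frac{2kB^2}{\sigma\sigma'}\qquad(n\to\infty).
\]
As $t\to0$, we have $A\to1$ and $B\to\frac\sigma2$, so this limit tends to $\frac{k\sigma}{2\sigma'}$.

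On the shell $\big||x|^2-t\big|\le n^{-1/2}$ in $\R^k$ we have $A-B|x|^2=(1-|x|^2)^{\sigma/2}(1+O(1/n))$. By \eqref{marg}, $\int u^{-\beta}\gtrsim n^{(k-1)/2}$. Hence
\[
m(u)^2-\|u\|_p^2\ge\sigma(k-1)\frac{\log n}n-O(1/n).
\]
Insert this in \eqref{quot}, and let $n\to\infty$ and then $t\to0$. We obtain $\liminf\frac n{\log n}(1-c_{BE})\ge2\sigma'\frac{k-1}k$ for every $k$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:Z}}

\begin{proof}[Proof of part (i)]
Write $u=1+\rho$. By \eqref{fock}, the coefficients of $\tilde\rho$ satisfy $T_0=0$, $T_1=0$, $\tr T_2=0$ and $\sum|T_j|^2/b_j=\gamma D$. So $\|\rho\|_\infty\le\sqrt{\gamma D}\le\frac12$, and Lemma \ref{lem:mom} gives $\beta\|\rho\|_j\le Cj\sqrt D$ for all $j\ge1$. Integrating
\[
(1+\rho)^{-\beta}\le1-\beta\rho+\beta\rho^2+\sum_{j\ge2}\frac{(2\beta|\rho|)^j}{j!}
\]
gives $Z\le1+CD$ if $D_0$ is small.
\end{proof}

For (ii) we reduce $Z$ to an integral in dimension $O(D+1)$. We then count the directions in which $W$ can be flat near its minimum; each contributes at most a factor $\sqrt n$. The reduction uses an energy increment argument in the spirit of \cite{FK}; compare also the mean-field approximation in \cite{El}.

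Replace $u$ by $u/\gamma$, which only increases $Z$. Then $W\ge W(0)=1$ and, by \eqref{fock},
\[
\sE:=\sum_{j\ge1}\frac{|T_j|^2}{b_j}=1+\frac{D-1}\gamma\le D+\frac1n.
\]
Working \emph{in the frame} $L$ means that $\tilde u,W,T_j$ are formed from $u_L$, while the number $\sE$ stays fixed. The \emph{center} of the frame is $\Phi(0)$. In every frame, $W\ge1$ and
\begin{equation}\label{frame}
\sum_{j\ge1}\frac{|T_j|^2}{b_j}=\sE-1+W(0)^2 .
\end{equation}
This quantity bounds the trace of the quadratic form $M(x)=\sum_{j\ge1}|T_j(x,\cdot)|^2$.

For a subspace $V\subset\R^{n+1}$, a \emph{$V$-frame} is one where $L$ fixes $V^\perp$ pointwise. Such maps act transitively on $B_V$, preserve $\vol$, and permute the slices of the ball parallel to $V^\perp$. For $x\in B_V$ and $\xi\in V^\perp$ with $|\xi|\le1$, put
\begin{gather*}
F_x(\xi)=(1-|x|^2)^{-\sigma/2}\,\tilde u\big(x+\sqrt{1-|x|^2}\,\xi\big),\\
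G(x)=\min\{W(z):z\in x+V^\perp,\ |z|<1\}.
\end{gather*}
In a $V$-frame centered at $x$, the function $F_x$ is the restriction of $\tilde u$ to $V^\perp$. We need three facts.

\begin{lemma}\label{lem:V}
There is a subspace $V$ of dimension $k$, with $\sE+1\le\eps^2k\le8(\sE+1)$, such that in every $V$-frame and for every unit vector $e\perp V$,
\begin{equation}\label{small}
\sum_{j\ge1}\frac{T_j(e^j)^2}{b_j}\le\eps^2,\qquad M(e)\le\eps^2 .
\end{equation}
Moreover,
\begin{equation}\label{volume}
\int_{B_V}W^{-k/\sigma}d\vol\le C^kk^{-k/2}.
\end{equation}
\end{lemma}

Fix this $V$. Since $D=o(n)$, we have $k\le n/2$. By \eqref{small} and Cauchy--Schwarz, $|F_x-W(x)|\le\eps$. Now $G(x)$ is the minimum of $F_x(\xi)(1-|\xi|^2)^{-\sigma/2}$, attained at some point $\xi_x$. It follows that
\begin{equation}\label{G}
W(x)-\eps\le G(x)\le W(x),\qquad|\xi_x|\le C\sqrt\eps .
\end{equation}

\begin{lemma}\label{lem:fiber}
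For every $x\in B_V$, the mean of $F_x^{-\beta}$ over the unit sphere of $V^\perp$ is at most $C_\eps^kG(x)^{-\beta}$.
\end{lemma}

\begin{lemma}\label{lem:level}
Let $k_*=\frac{2\sigma'}\sigma(1+C\sqrt\eps)(D+C\eps)$ with a suitable $C$. Then
\[
\vol\{G\le1+t\}\le C_\eps^kk^{-k/2}t^{(k-k_*)/2}\qquad\text{for }0<t\le\eps .
\]
\end{lemma}

\begin{proof}[Proof of part (ii)]
By \eqref{marg} and Lemma \ref{lem:fiber}, $Z\le C_\eps^kn^{k/2}\int_{B_V}G^{-\beta}d\vol$. Note that $k_*\le k$ for small $\eps$. On $\{G\le1+\eps\}$ we have $G^{-\beta}\le e^{-\beta(G-1)/2}$, so Lemma \ref{lem:level} gives
\[
\int_{\{G\le1+\eps\}}G^{-\beta}d\vol\le C_\eps^kk^{-k/2}\int_0^\infty\beta e^{-\beta t/2}t^{(k-k_*)/2}dt\le C_\eps^kn^{-(k-k_*)/2}.
\]
On the complement, $G\ge W/2$ and \eqref{volume} give
\[
\int_{\{G>1+\eps\}}G^{-\beta}d\vol\le(1+\eps)^{-(n-k)/\sigma}C^kk^{-k/2}\le C_\eps^kn^{-k/2}.
\]
Thus $Z\le C_\eps^kn^{k_*/2}$, which is the claim.
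\end{proof}

\subsection{Proof of the auxiliary statements}

\begin{proof}[Proof of Lemma \ref{lem:V}]
\textit{Step 1: An invariant potential.} Given $V$, choose orthonormal coordinates adapted to $V\oplus V^\perp$. Split vectors and multi-indices accordingly as $y=(y',y'')$ and $\alpha=(\alpha',\alpha'')$. With $\tilde u=\mathcal Kg$ and $|\alpha|=j\ge1$, put $w_\alpha=\gamma^2b_j\frac{j!}{\alpha!}(\int y^\alpha g)^2$. Then $\sum_{|\alpha|=j}w_\alpha=|T_j|^2/b_j$, and for $0\le r\le1$,
\[
T_0^2-\sum_{\alpha\ne0}w_\alpha r^{|\alpha''|}=\gamma^2\iint(1-y'\cdot z'-r\,y''\cdot z'')^\sigma g(y)g(z)\,dy\,dz .
\]
The kernel is the $\sigma$-th power of a bilinear form in $(1,y)$ and $(1,z)$ that all $V$-frames preserve. So the right side, and each of its coefficients in $r$, is the same in all $V$-frames and all adapted coordinates. The same is then true of
\[
\Psi(V)=\sum_{\alpha\ne0}w_\alpha\,\chi(|\alpha''|),\qquad\chi(0)=0,\quad\chi(j)=2-\frac1j\quad(j\ge1).
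\]
Let $\delta(V)$ be the maximum of $\Psi(V)-\Psi(V+\R e)$ over unit vectors $e\perp V$. A $V$-frame is also a $(V+\R e)$-frame, so this difference can be computed in any $V$-frame. Taking $e$ as a coordinate vector, it equals
\[
\sum_\alpha w_\alpha\big(\chi(|\alpha''|)-\chi(|\alpha''|-\alpha_e)\big).
\]
The bracket is at least $\alpha_e/|\alpha|^2$, and it is at least $1$ if $\alpha_e=|\alpha|$. Also $|T_j(e,\cdot)|^2=\frac{b_j}j\sum_{|\alpha|=j}\alpha_ew_\alpha$ and $b_j\le\frac1j$. Hence \eqref{small} holds with $\delta(V)$ in place of $\eps^2$.

\textit{Step 2: Choice of $V$.} Start from $V_0=\{0\}$ and obtain $V_{i+1}$ from $V_i$ by adding a maximizing $e$. The numbers $\delta_i=\delta(V_i)$ satisfy $\sum\delta_i\le\Psi(V_0)\le2\sE$. For $l\ge0$, let $k_l$ minimize $\delta_i$ over $2^l\le i<2^{l+1}$. Then
\begin{equation}\label{dyadic}
\sum_l2^l\delta_{k_l}\le2\sE .
\end{equation}
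Stop at the first $l$ with $2^l\ge2(\sE+1)/\eps^2$, and set $k=k_l$ and $V=V_k$. This gives \eqref{small} and the bounds on $k$.

\textit{Step 3: The volume bound.} Identify $V_i$ with $\R^i$, and let $\pi_i$ be the projection onto it. Lemma \ref{lem:hardy}, applied along rays of $V_i^\perp$ in a $V_i$-frame centered at $\pi_ix$, gives
\[
\tilde u(x)\ge e^{-C(1+\delta_i)}\tilde u(\pi_ix)\qquad(|x|<1).
\]
For $i\le r$ let $J(i,r)=\int_{\Sph^r}\tilde u(\pi_i\omega)^{-r/\sigma}d\omega$. Then $J(0,r)=1$. For $i\ge1$, \eqref{marg} gives $J(i,r)=c_{i,r}\int_{B_{V_i}}W^{-r/\sigma}d\vol$. Since $W\ge1$ and $c_{i,r}\le C^rc_{i,i}$,
\[
J(r,r)\le e^{Cr(1+\delta_i)}J(i,r)\le C^re^{Cr(1+\delta_i)}J(i,i).
\]
Iterate this along $0<k_0<k_1<\dots<k$. By \eqref{dyadic} and $\delta_0\le2\sE\le k$, we get $J(k,k)\le C^k$. As $c_{k,k}\ge C^{-k}k^{k/2}$, this proves \eqref{volume}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fiber}]
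Write $F=F_x$ and $G=G(x)$, and pass to a $V$-frame centered at $x$. Norms and integrals refer to the unit sphere of $V^\perp$, and $N=\dim V^\perp=n+1-k$. Lemma \ref{lem:mom}(i) and \eqref{small} give $\big\||\nabla F|+|\nabla^2F|_\op\big\|_{r_0}\le C\eps$.

Next change the frame by the Lorentz boost with $\Phi(0)=\xi_x$. On the unit ball of $V^\perp$ put
\[
f=G^{-1}\tau^\sigma F\circ\Phi-1 .
\]
By \eqref{G}, $\tau-1$ and $\Phi-\mathrm{id}$ and their first two derivatives are at most $C\sqrt\eps$ in operator norm. The Jacobian of $\Phi$ on the sphere is $\tau^{k-n}\in[2^{-N},2^N]$, and $N/r_0\le C$. Therefore
\[
\|f\|_\infty+\big\||\nabla^2f|_\op\big\|_{r_0}\le C\sqrt\eps
\]
and
\[
\int F^{-\beta}=G^{-\beta}\int(1+f)^{-\beta}\tau^k\le2^kG^{-\beta}\int e^{2\beta|f|}.
\]
In the new frame, $1+f$ is the restriction of $\tilde u/G$ to $V^\perp$, and the restriction of $W$ has its minimum $G$ at $0$. Hence $f=\sum_{j\ge2}R_j(\xi^j)$, where $R_j$ is the restriction of $T_j/G$. By \eqref{frame}, $|T_j|^2/G^2\le\sE+1\le k$. By \eqref{fock},
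\[
|\tr R_2|\le b_2+\sqrt k\,|T_2|/G\le2k.
\]
Lemma \ref{lem:mom}(ii) now gives
\[
2\beta\|f\|_j\le C(k+\sqrt{jk}+j\sqrt\eps)\le C_\eps k+Cj\sqrt\eps\qquad(j\ge1).
\]
For small $\eps$ we conclude that $\int e^{2\beta|f|}\le e^{2C_\eps k}+\sum_{j\ge1}(C\sqrt\eps)^j\le C_\eps^k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}]
\textit{Step 1: A covering.} Let $\Sigma=\{G\le1+\eps\}$, and let $B_r$ be the Euclidean ball of radius $r$ in $V$. Work in a $V$-frame centered at a point of $\Sigma$. Then $W(0)\le1+2\eps$, so \eqref{frame} is at most $\sE+5\eps\le\eps^2k$. The mean of $M$ over $B_\eps$ is thus at most $\eps^4$. So the symmetric convex set
\[
Q=\{x\in B_\eps:M(x)\le\eps^2\}
\]
has Lebesgue measure at least $\frac12|B_\eps|$.

On $Q$ we have $|\tilde u(x)-\tilde u(0)|\le2\sqrt{M(x)}\le2\eps$, hence $W\le2$. So every hyperbolic ball of radius $\operatorname{artanh}\eps$ centered in $\Sigma$ contributes at least $(\eps/C)^kk^{-k/2}$ to \eqref{volume}. A maximal disjoint family of such balls has at most $C_\eps^k$ members, and the balls of twice the radius cover $\Sigma$.

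In the frame at its center, each doubled ball lies in $B_{2\eps}$. A maximal packing by translates of $Q$ shows that $B_{2\eps}$ is covered by at most $2\cdot3^k$ sets $x_0+2Q$ with $x_0\in B_{2\eps}$. On these sets $d\vol\le C^kdx$. It therefore suffices to bound the Lebesgue measure of
\[
X=\{G\le1+t\}\cap(x_0+2Q).
\]

\textit{Step 2: Counting flat directions.} With $C$ as in \eqref{G}, consider the convex set
\[
\Omega=x_0+2Q+\{\eta\in V^\perp:|\eta|\le C\sqrt\eps\}.
\]
For $z\in\Omega$ we have $|z|\le\frac12$ and, by \eqref{small}, $M(z-x_0)\le9\eps^2$. Let $H=\nabla^2\tilde u(x_0)$. Differentiating the series of $\tilde u$ gives
\begin{gather*}
|\nabla^2\tilde u(z)-H|\le C\eps\quad(z\in\Omega),\qquad|H\eta|\le C\eps|\eta|\quad(\eta\in V^\perp),\\
|H|^2\le(2\sqrt{b_2}+C\eps)^2(\sE+5\eps).
\end{gather*}
Let $V_-\subset V$ be spanned by the eigenvectors of the compression of $H$ to $V$ with eigenvalue at most $-\sigma+\sqrt\eps$. Since $4b_2=2\sigma\sigma'$,
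\[
i:=\dim V_-\le\frac{|H|^2}{(\sigma-\sqrt\eps)^2}\le k_* .
\]
The function $\phi(z)=\tilde u(z)-(1-|z|^2)^{\sigma/2}$ satisfies $0\le\phi\le W-1$ and $\nabla^2\phi\ge\nabla^2\tilde u+\sigma$. Throughout $\Omega$, its Hessian is therefore at least $\sqrt\eps-C\eps\ge\frac12\sqrt\eps$ on the orthogonal complement of $V_-$ in $\R^{n+1}$.

Let $x,x'\in X$ have the same component in $V_-$. By \eqref{G}, they are the projections onto $V$ of points $z,z'\in\Omega$ at which $\phi\le t$. Then
\[
0\le\phi\Big(\frac{z+z'}2\Big)\le t-\frac{\sqrt\eps}{16}|z-z'|^2,
\]
so $|x-x'|\le C_\eps\sqrt t$. The product of the volumes of the unit balls in $\R^i$ and $\R^{k-i}$ is at most $C^kk^{-k/2}$. Fubini's theorem gives $|X|\le C_\eps^kk^{-k/2}t^{(k-i)/2}$, and the lemma follows.
\end{proof}

\appendix

\section{Some computations}

\begin{lemma}\label{lem:hardy}
Let $h(r)=\sum_{j\ge0}h_jr^j$ satisfy $\sum_{j\ge1}h_j^2/b_j\le\delta$ and $h(r)\ge(1-r^2)^{\sigma/2}$ on $[0,1]$. Then $h\ge e^{-C(1+\delta)}h(0)$ on $[0,1]$.
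\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|h-h(0)|\le\sqrt\delta$. This settles the case $h(0)\ge2\sqrt\delta$. Otherwise it suffices to show that $\eta:=h(r_1)\ge e^{-C(1+\delta)}$ for each $r_1<1$, and we may assume $\eta<\frac12$.

Put $x_j=j^{(1+\sigma)/2}|h_j|$, so that $\sum x_j^2\le C\delta$. The inequalities of Hardy and Hilbert give
\begin{align*}
\int_0^{r_1}\frac{(h(r)-\eta)^2}{(1-r)^{1+\sigma}}dr&\le\frac4{\sigma^2}\int_0^1h'(r)^2(1-r)^{1-\sigma}dr\\
&\le C\sum_{i,j\ge1}\frac{ij\,|h_ih_j|}{(i+j)^{2-\sigma}}\le C\sum_{i,j\ge1}\frac{x_ix_j}{i+j}\le C\delta .
\end{align*}
If $(1-r)^{\sigma/2}\ge2\eta$, then $r<r_1$ and $h(r)-\eta\ge\frac12(1-r)^{\sigma/2}$. So the left side is at least $\frac1{2\sigma}\log\frac1{2\eta}$.
\end{proof}

The last lemma is a variant of the second order concentration of Bobkov, Chistyakov and G\"otze \cite{BCG}. Its summability assumption holds in our applications, because the coefficients of $\tilde u$ are $O(j^{-n/4})$ as $j\to\infty$ when $u$ is smooth.

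\begin{lemma}\label{lem:mom}
Let $N\ge100$, and let $r_0$ be the largest even integer below $N/16$. Let $f(\xi)=\sum_jT_j(\xi^j)$ with symmetric tensors on $\R^N$ such that $\sum j^2|T_j|<\infty$. Then, with norms taken on $\Sph^{N-1}$ and an absolute constant $C$:
\begin{enumerate}[(i)]
\item $\big\||\nabla f|+|\nabla^2f|_\op\big\|_{r_0}\le C\sup_{j\ge1,\,|e|=1}|T_j(e,\cdot)|$.
\item If $T_0=0$ and $T_1=0$, then for all $r\ge1$,
\[
N\|f\|_r\le|\tr T_2|+C\sqrt r\,\sup_j|T_j|+Cr\Big(\|f\|_\infty+\big\||\nabla^2f|_\op\big\|_{r_0}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The moments
\[
\mu_j=\mu_{j,N}=\int|\xi_1|^j=\frac{\Gamma(\frac{j+1}2)\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac{j+N}2)}
\]
decrease in $N$. Comparison with dimension $2l+1$ gives $\mu_j\le(1+\frac j{2l})^{-l}$ for integers $1\le l<N/2$. Also $\mu_{j,N}=\frac{j-1}N\mu_{j-2,N+2}$. Hence $\mu_j\le CN^{-1}j^{-6}$ for $j\ge2$, and $\mu_j\le CN^{-2}j^{-6}$ for $j\ge4$. Finally, $|\int\xi^{\otimes j}|^2=\mu_j$ for even $j$.

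(i) For a $j$-tensor $T$, Cauchy--Schwarz gives $\int T(\xi^j)^{r_0}\le|T|^{r_0}\mu_{jr_0}^{1/2}$. Taking $l=8r_0$, we get $\|T(\xi^j)\|_{r_0}\le(1+\frac j{16})^{-4}|T|$. Summing over $j$ bounds $\|\partial_ef\|_{r_0}$ and $\|\partial_e^2f\|_{r_0}$ by the right side of (i), for each unit vector $e$.

The sphere has a $\frac14$-net with at most $9^N$ points. The quantities $|\nabla f|$ and $|\nabla^2f|_\op$ are at most twice the maxima of $|\partial_ef|$ and $|\partial_e^2f|$ over this net. Since $9^{N/r_0}\le C$, (i) follows.

(ii) Let $A=\sup|T_j|$. Schur's test for the kernel $(\xi\cdot\eta)^j$ gives $\|T(\xi^j)\|_2^2\le\mu_j|T|^2$. For $j=1$ the left side equals $|T|^2/N$. With the bounds on $\mu_j$ we obtain
\[
\|\nabla f\|_2\le\frac{CA}{\sqrt N},\qquad N\Big|\int f\Big|\le|\tr T_2|+CA .
\]
By Poincar\'e's inequality, $N\|f\|_2\le|\tr T_2|+CA$.

The logarithmic Sobolev inequality on the sphere \cite{MW} implies, by \cite{AS}, that
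\[
\|\varphi\|_r^2\le\|\varphi\|_2^2+\frac{r-2}{N-1}\|\nabla_{\Sph}\varphi\|_r^2
\]
for Lipschitz $\varphi$ and $r\ge2$, where $\nabla_\Sph$ is the spherical gradient. Applying this to $\varphi=f$ and to $\varphi=|\nabla f|$ proves (ii) for $2\le r\le r_0$. For $r<2$ use $\|f\|_r\le\|f\|_2$. For $r>r_0$ use $\|f\|_r\le\|f\|_\infty$ and $N\le Cr$.
\end{proof}

\end{document}
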